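\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{{\bf Alternating groups and large extensions of vertex operator algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a vertex operator algebra whose modules form a unitary
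modular tensor category, and let $V_e$ be an extension of index $n$.
The dimension $D$ of the tensor category generated by $V_e$ plays the
role of the order of a Galois group. We prove that a minimal extension
either comes from the alternating or symmetric group of degree $n$, or
satisfies $\log D=O(\sqrt n\log^2n)$. An extension by one irreducible
module either comes from a doubly transitive group, or satisfies
$\log D=O(\log^2n)$. For arbitrary extensions, alternating groups are
the only source of superexponential growth of $D$.
\end{abstract}

\section{Introduction}

Enlarging a vertex operator algebra resembles enlarging a field. If a
finite group $G$ acts faithfully on a simple vertex operator algebra
$U$, then the algebras between $U^G$ and $U$ correspond to the
subgroups of $G$; this is the quantum Galois theory begun in
\cite{DM}. Many extensions, however, do not come from a group. Among
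them are most conformal embeddings of affine algebras, and the
extensions associated with the Haagerup category in \cite{DJX}.

Kirillov and Ostrik \cite{KO} proposed to regard the commutative
algebras in a braided tensor category as its ``quantum subgroups.''
Huang, Kirillov and Lepowsky \cite{HKL} proved that, in the module
category of a suitable vertex operator algebra $V$, these algebras are
exactly the extensions $V_e$ of $V$. Two numbers are then attached to
$V_e$. The first is its {\em index} $n$, the dimension of the
$V$-module $V_e$ in this category. The second is
\[
D=\sum_W d(W)^2,
\]
where $W$ runs through the irreducible $V$-modules occurring in tensor
powers of $V_e$, and $d(W)$ is the categorical dimension. For
$U^G\subset U^H$, we have $n=[G:H]$, and $D$ is the order of the
permutation group induced on $G/H$.

A basic fact about permutation groups is that the alternating and
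symmetric groups are far larger than all other primitive groups of the
same degree. Praeger and Saxl \cite{PS} bounded the orders of the
others by $4^n$. Babai \cite{Ba} obtained
$\exp(O(\sqrt n\log^2n))$ for those that are not doubly transitive,
and sharp bounds follow from the classification of the finite simple
groups (see \cite{Ma}). It is also known that a permutation group
without large alternating composition factors has at most exponential
order (see \cite{BCP}, \cite{Ma}). For quantum subgroups, the closest
earlier results that we know are the restrictions on small indices due
to Carpi, Kawahigashi and Longo \cite{CKL}, and the hypergroup that
Bischoff \cite{Bi} attached to an extension.

In this paper we prove that these facts hold for all extensions in the
unitary setting. Thus the alternating groups have no quantum
counterparts of comparable size. Call an extension {\em minimal} if no
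extension lies strictly between $V$ and $V_e$. Our results are the
following.

\begin{enumerate}
\item A minimal extension either comes from the natural action of the
alternating or symmetric group of degree $n$, or satisfies
$\log D\le 160\sqrt n\log^2n$ (Theorem \ref{minimal}). The power
$\sqrt n$ is best possible.
\item An extension $V\oplus W$, with $W$ irreducible, either comes
from a doubly transitive group, or satisfies $\log D\le220\log^2n$
(Theorem \ref{twoterm}).
\item For any extension, $D$ is at most exponential in $n$ unless a
large alternating group occurs. For large $n$ we have
$D\le\Gamma(n+1)$, with equality only for the symmetric group
(Theorem \ref{general}).
\end{enumerate}

The constants do not depend on $V$. The theorems apply to every simple
unitary rational vertex operator algebra (see the Appendix).

Babai bounds the order of a group by finding a small set of points
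whose pointwise stabilizer is trivial. Here there are no points and no
group elements, and $n$ need not be an integer. We replace this step by
an estimate for the random walk given by tensoring with $V_e$, and we
verify the hypothesis of that estimate in two ways. The first uses the
choice between over- and under-crossings, and has no analogue for
permutation groups. The second uses Bischoff's hypergroup, to which we
adapt Babai's inequality on distinguishing numbers.

Section 2 reviews the algebras that we need and fixes the notation.
The theorems are stated and proved in Section 3. The Appendix recalls
the results that allow one to pass between extensions and algebras.

\section{Review of commutative algebras in unitary modular tensor
categories}

Our general references are \cite{EGNO} and \cite{BKLR}. Let $\C$ be a
unitary modular tensor category, with unit object $\one$, braiding
$\mathcal R$, trace $\Tr$ and dimension $d$. We suppress the
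associativity isomorphisms, write $X^k$ for $X^{\otimes k}$, and put
$\mathcal M_{X,Y}=\mathcal R_{Y,X}\mathcal R_{X,Y}$. The fusion
subcategory generated by $X$ is $\gen X$. The centralizer $\mathcal D'$
of a fusion subcategory $\mathcal D$ satisfies
\begin{equation}\label{muger}
\dim\mathcal D\,\dim\mathcal D'=\dim\C,\qquad \mathcal D''=\mathcal D
\end{equation}
by \cite{M1}. We shall often use the obvious inequality
\begin{equation}\label{squares}
\sum_{Z\subset X}d(Z)^2\le d(X)^2,
\end{equation}
where $Z$ runs through the inequivalent simple summands of $X$. It
holds for Frobenius--Perron dimensions in any fusion category.

An algebra $A$ is {\em haploid} if $\dim\Hom(\one,A)=1$. By a
{\em $\C$-algebra} we mean here a haploid, commutative, separable
algebra $(A,\mu,\iota)$ in $\C$. Put $n=d(A)$; if $A\ne\one$, then
$n\ge2$. The twist of $A$ is trivial, and by \cite{CGGH} we may take
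$A$ to be a Q-system. Thus
\[
\iota^*\iota=1,\qquad \mu\mu^*=n1_A,\qquad
\mu^*\mu=(\mu\otimes1)(1\otimes\mu^*).
\]
The pairing $\beta=\iota^*\mu$ and its adjoint form a standard
self-duality of $A$. We write $x^t$ for the corresponding transpose of
$x\in\End(A)$, and $\mu_k\colon A^k\to A$ for the iterated product.
Either partial trace of $\mu$ is a morphism $A\to\one$, and evaluation
on $\iota$ shows that it equals $n\iota^*$.

We use the following facts about modules (\cite{KO}, \cite{DMNO},
\cite{EGNO}). The $A$-modules form a fusion category $\C_A$, in which
$M$ has dimension $d(M)/n$, and $F(X)=X\otimes A$ defines a tensor
functor $\C\to\C_A$. The local modules form a fusion subcategory
$\C_A^0$, which is again unitary and modular. The $\C_A^0$-algebras
are the $\C$-algebras containing $A$, and such an algebra has the same
local modules in the two categories.

Let $B$ be a haploid separable algebra in any fusion category. A
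nonzero $B$-bimodule has dimension at least that of $B$, since the
ratio is its Frobenius--Perron dimension in the category of bimodules.
The largest subobject of $B$ lying in a given fusion subcategory is
again a haploid separable algebra, since it is the internal
endomorphism algebra of the module $B$ for the action of that
subcategory.

For a simple object $X$ of $\C$, put
\[
p(X)=\frac{\Tr\mathcal M_{X,A}}{n\,d(X)}.
\]
The projection of $F(X)$ onto its largest local submodule is
\[
n^{-1}(1\otimes\mu)(\mathcal M_{X,A}\otimes1)(1\otimes\mu^*);
\]
this is the projector of \cite[Section 4]{KO}, evaluated on a free
module. Its trace is $\Tr\mathcal M_{X,A}$, because the partial trace
of $\mu^*\mu$ is $n1_A$. So $p(X)$ is the proportion of the dimension
of $F(X)$ that is local. Every nonzero direct summand of the module
$F(X)$ contains $X$, by Frobenius reciprocity. Also, a unitary with
normalized trace $1$ is the identity. Therefore
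\begin{equation}\label{gap}
p(X)=1\ \text{ if }X\in\gen A',\qquad
0\le p(X)\le1-1/n\ \text{ otherwise}.
\end{equation}

Next we describe the analogue of the invariant functions of $k$
points. The braided tensor product algebra $A^k$ is a Q-system, so
$R_k=\Hom(\one,A^k)$ is an algebra. Left multiplication $L$ identifies
$R_k$ with the algebra of right $A^k$-module endomorphisms of $A^k$,
which is a C*-subalgebra of $\End(A^k)$. Write $r^\sharp$ for the
resulting involution, and put $\tau(r)=(\iota^*)^{\otimes k}r$. Then
\[
\tau(r^\sharp s)=r^*\circ s,\qquad \Tr L(r)=n^k\tau(r);
\]
the second formula follows by taking $k$ partial traces.

Inserting $\iota$ as a new tensor factor embeds $R_k$ in $R_{k+1}$.
The adjoint map applies $\iota^*$ to that factor. It is an
$R_k$-bimodule map by naturality of the braiding. Hence the embedding
preserves $\sharp$, and its adjoint is the trace-preserving
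conditional expectation. For the last factor we call this expectation
$E$, so that $L(Er)=(1\otimes\iota^*)L(r)(1\otimes\iota)$. Since
$L(r)=(1\otimes\mu)(L(r)(1\otimes\iota)\otimes1)$ and $\|\mu\|^2=n$,
we have the Pimsner--Popa inequality (cf.\ \cite{PP})
\begin{equation}\label{pp}
\|Eq\|\ge1/n\quad\text{for every nonzero projection }q\in R_{k+1}.
\end{equation}

For $r\in R_2$ and $i<j$, let $r^{ij}\in R_k$ be $r$ placed in the
factors $i$ and $j$. By commutativity of $A$ and naturality, both left
and right multiplication by $r^{i,i+1}$ act as
$(\mu\otimes\mu)(1\otimes r\otimes1)$ on these two factors. Thus
$r^{ij}$ commutes with every element that has $\iota$ in all the
factors strictly between $i$ and $j$. In particular, $R_2$ is
commutative, $r^{12}$ and $r^{23}$ are central in $R_3$, and elements
$r_1^{1,k+1},\dots,r_k^{k,k+1}$ commute with one another.

Define the linear isomorphism $R_2\to\End(A)$, $r\mapsto\hat r$, by
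$r=(\hat r\otimes1)\beta^*$. The description of multiplication just
given involves no crossings, and straightening the resulting planar
diagrams gives
\begin{gather}
\widehat{rs}=\mu(\hat r\otimes\hat s)\mu^*,\quad
\tau(r)=\iota^*\hat r\iota,\quad
\tau(rs)=\Tr(\hat r^t\hat s),\quad
\tau(r^\sharp s)=\Tr(\hat r^*\hat s),\label{schur}\\
E(r_1^{1,k+1}\cdots r_k^{k,k+1})
=(\hat r_1\otimes\cdots\otimes\hat r_k)\mu_k^*\iota.\label{star}
\end{gather}

Let $e_i$, $i\in I$, be the minimal projections of $R_2$. We call the
indices {\em colors}; for a permutation group they are the orbits on
ordered pairs of points. One of these projections is $e_0=\beta^*/n$.
It is minimal because $\mu(1\otimes x)\mu^*$ is a module endomorphism
of $A$, hence a scalar, for every $x\in\End(A)$. Put
$T_i=n\hat e_i$ and $w_i=n\tau(e_i)$. By the first formula in
(\ref{schur}), taking adjoints permutes the $T_i$, and we write
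$T_i^*=T_{i^*}$. By the last two, $T_i^t=T_i^*$. We also have
\[
T_0=1_A,\qquad \sum_iT_i=n\iota\iota^*,\qquad T_i\iota=w_i\iota,\qquad
\Tr(T_i^*T_j)=nw_i\delta_{ij}.
\]
Up to normalization, the $T_i$ form the hypergroup of \cite{Bi}.

Write $T_aT_b=\sum_jN_{ab}^jT_j$. By (\ref{star}),
\begin{equation}\label{triple}
E(e_j^{12}e_a^{13}e_b^{23})=n^{-1}N_{ab^*}^j\,e_j.
\end{equation}
The argument of $E$ is a projection, so (\ref{pp}) gives
\begin{equation}\label{one}
N_{ab}^j=0\quad\text{or}\quad N_{ab}^j\ge1.
\end{equation}
This will take the place of the integrality of intersection numbers.
Finally, the properties of the $T_i$ above imply
\begin{equation}\label{table}
w_jN_{ab^*}^j=w_aN_{jb}^a=w_bN_{j^*a}^b,\quad
\sum_bN_{ab}^j=w_a,\quad \sum_jN_{ab}^jw_j=w_aw_b.
\end{equation}
In addition $w_0=1$, $w_{i^*}=w_i=N_{ii^*}^0\ge1$ and $\sum_iw_i=n$.

\section{The main theorems}

Throughout this section, $V$ is a vertex operator algebra as in the
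Appendix and $\C$ is its module category. We identify an extension
$V_e$ of $V$ with the corresponding $\C$-algebra $A$, and we assume
that $A\ne\one$. All the proofs take place in $\C$ and are valid in
any unitary modular tensor category.

\begin{defn}
{\rm The {\em closure degree} of $A$ is $D=D(A)=\dim\gen A$. The
algebra $A$ is {\em minimal} if the only $\C$-algebras contained in it
are $\one$ and $A$. It is {\em classical} if $\mathcal M_{A,A}=1$.}
\end{defn}

If $A$ is classical, then $\gen A$ is symmetric with trivial twist. By
Deligne's theorem (see \cite{EGNO}), it is the representation category
of a finite group $G$, and $A$ is the algebra of functions on a
faithful transitive $G$-set $G/H$. The regular algebra of $G$ is then
an extension $U$, with $V=U^G$ and $V_e=U^H$. Here $D=|G|$, and $A$ is
minimal if and only if $G$ is primitive. We call $A$
{\em alternating} if it is classical and $G$ contains all the even
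permutations of $G/H$.

The following criterion replaces the choice of points with trivial
stabilizer.

\begin{prop}\label{mixing}
Let $n^{-2}\le\epsilon\le1$. Suppose that for every $k\ge1$ there are
finitely many morphisms $f_\alpha\colon A^k\to A^{k+1}$ such that
$\sum_\alpha f_\alpha^*f_\alpha=1$ and such that
$H=\sum_\alpha f_\alpha f_\alpha^*$ satisfies
\[
n^{1-k}\Tr H^2\le1+n^2e^{-\epsilon k}.
\]
Then $\log D\le55\,\epsilon^{-1}\log^2n$.
\end{prop}
\pf For a simple object $Z$, put
\[
M_l(Z)=\dim\Hom(Z,A^l),\qquad m_l(Z)=n^{-l}d(Z)M_l(Z).
\]
Then $m_l$ is the distribution at time $l$ of the Markov chain that
starts at $\one$ and moves from $Z$ to $Z'$ with probability
$d(Z')\dim\Hom(Z',Z\otimes A)/(n\,d(Z))$.

Take $k=\lceil24\epsilon^{-1}\log n\rceil\le26\epsilon^{-1}\log n$.
Let $H_Z$ be the positive operator induced by $H$ on the Hilbert space
$\Hom(Z,A^{k+1})$. Its ordinary trace is $M_k(Z)$, so
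$M_k(Z)^2\le M_{k+1}(Z)\operatorname{tr}H_Z^2$. Summing over the
support of $m_{k+1}$, which contains that of $m_k$, we obtain
\[
\sum_Z\frac{m_k(Z)^2}{m_{k+1}(Z)}
\le n^{1-k}\sum_Zd(Z)\operatorname{tr}H_Z^2
=n^{1-k}\Tr H^2\le1+n^{-22}.
\]
The left side equals $1+\sum(m_k-m_{k+1})^2/m_{k+1}$. By the
Cauchy--Schwarz inequality, $\|m_k-m_{k+1}\|_1\le n^{-11}$. A Markov
operator does not increase the $\ell^1$-norm, so
\begin{equation}\label{slow}
\|m_k-m_{k+t}\|_1\le tn^{-11}\qquad(t\ge0).
\end{equation}

Let $(S_{XY})$ be the unitary $S$-matrix. The Verlinde formula gives
\[
m_l(Z)=d(Z)\sum_XS_{\one X}\overline{S_{ZX}}\,p(X)^l.
\]
We have $|S_{ZX}|\le d(Z)S_{\one X}$, and
$\sum_{X\in\gen A'}S_{\one X}^2=1/D$ by (\ref{muger}). Thus
(\ref{gap}) yields
\[
m_l(Z)\le d(Z)^2\bigl(D^{-1}+e^{-l/n}\bigr).
\]
Take $l=k+t$ and sum over the simple summands of $A^k$. By
(\ref{squares}) and (\ref{slow}),
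\[
1-tn^{-11}\le n^{2k}\bigl(D^{-1}+e^{-t/n}\bigr).
\]
Now let $t=\lceil n\log(4n^{2k})\rceil$. From $k\le26n^2\log n$,
$\log n\le n/2$ and $n\ge2$ we get $t\le14n^5\le n^9$. Hence
$3/4\le n^{2k}/D+1/4$, that is, $D\le2n^{2k}$. The assertion follows.
\epfv

\begin{thm}\label{twoterm}
Let $V_e$ be an extension of $V$ of index $n$, and let $\lambda$ be
the largest value of $p(W)$ for an irreducible $V$-submodule $W\ne V$
of $V_e$. If $\lambda<1$, then
\[
\log D\le\frac{110\log^2n}{1-\lambda}.
\]
If $V_e=V\oplus W$ with $W$ irreducible, then either $V_e$ is
classical and its group is doubly transitive, or
$\log D\le220\log^2n$.
\end{thm}
\pf For $\alpha\in\{+,-\}^{k-1}$, let
$b_\alpha\colon A\otimes A^{k-1}\to A^{k-1}\otimes A$ be the braid that
carries the first strand past the others, crossing over or under the
$j$-th according to the sign $\alpha_j$. Put
\[
f_\alpha=(2^{k-1}n)^{-1/2}(1\otimes b_\alpha)(\mu^*\otimes1).
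\]
Then $\sum f_\alpha^*f_\alpha=1$ and $H=2^{1-k}\sum\Delta_\alpha$,
where $\Delta_\alpha$ is the conjugate of $n^{-1}\mu^*\mu\otimes1$ by
$1\otimes b_\alpha$. Since
$\mu^*\mu=(\mu\otimes\mu)(1\otimes\beta^*\otimes1)$, the diagram of
$n\Delta_\alpha$ consists of $k+1$ vertical strands and an arc joining
the two outer ones. The arc crosses the $k-1$ inner strands with the
signs $\alpha$.

We compute $\Tr(n\Delta_\alpha\cdot n\Delta_{\alpha'})$. Closing an
outer strand gives a factor $n$ and joins the two arcs by $\beta$.
After both outer strands are closed, the arcs form a single loop
labelled by $A$. Now close the inner strands, from right to left. If
$\alpha_j=\alpha'_j$, the $j$-th strand is not linked with the loop
and gives a factor $n$. Otherwise it encircles the loop once and acts
on it as $n\Psi$, where $\Psi\in\End(A)$ is $p(W)$ on each simple
summand $W$. The sense of the linking does not matter, since $p(W)$ is
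real. Thus
\[
\Tr(\Delta_\alpha\Delta_{\alpha'})=n^{k-1}\Tr\Psi^h,
\]
where $h$ is the number of places at which $\alpha$ and $\alpha'$
differ. Averaging gives
\[
n^{1-k}\Tr H^2=\Tr\Bigl(\frac{1+\Psi}2\Bigr)^{k-1}
\le1+(n-1)(1-\epsilon)^{k-1},\qquad\epsilon=\frac{1-\lambda}2.
\]
By (\ref{gap}), $1/(2n)\le\epsilon\le1/2$. So the right side is at
most $1+n^2e^{-\epsilon k}$, and Proposition \ref{mixing} proves the
first assertion.

Now let $A=\one\oplus W$ with $W$ simple. It suffices to prove that
$\lambda=1$ or $\lambda\le1/2$. Indeed, if $\lambda=1$ then $A$ is
classical, and a transitive permutation representation of length two
is doubly transitive.

The object $F(A)$ is a separable algebra in $\C_A$, and $\mu$ is an
algebra homomorphism from it onto the unit object of $\C_A$. The
kernel $B$ is therefore a direct factor of $F(A)$, and is a separable
algebra. As an object, $B\cong F(W)$, so $B$ is haploid of dimension
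$n-1$. Its largest local subobject $B^0$ is a haploid separable
subalgebra of dimension $\lambda(n-1)$. The quotient $B/B^0$ is a
$B^0$-bimodule. Hence it is zero or has dimension at least
$\lambda(n-1)$, as required. \epfv

For algebras with more than two colors we use the numbers
\[
\delta_j=\sum_{a\ne b}N_{ab^*}^j=n-\sum_aN_{aa^*}^j\qquad(j\in I).
\]
For a permutation group, $\delta_j$ is the number of points that are
joined by different colors to the two members of a pair of color $j$.
We have $0\le\delta_j\le n$ and $\delta_0=0$. Also
$\delta_{j^*}=\delta_j$, since $\sum_aT_aT_a^*$ is self-adjoint. For
coherent configurations the following lemma is due to Babai \cite{Ba},
and the last part of our proof follows his.

\begin{lemma}\label{distinguish}
If $A$ is minimal and has at least three colors, then
$\delta_i\ge\sqrt n/2$ for every $i\ne0$.
\end{lemma}
\pf Call a subset $J\subset I$ {\em closed} if it contains $0$, is
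stable under $*$, and contains $j$ whenever $N_{ab}^j>0$ for some
$a,b\in J$. We first show that only $\{0\}$ and $I$ are closed. For a
closed set $J$, put $w_J=\sum_{j\in J}w_j$ and
$P=w_J^{-1}\sum_{j\in J}T_j$. By (\ref{table}), $T_aP=w_aP$ for
$a\in J$. Thus $P$ is an orthogonal projection, $P\iota=\iota$ and
$\Tr P=n/w_J$. By (\ref{schur}),
\[
\mu(P\otimes P)\mu^*=(n/w_J)P.
\]
Compressing by $1-P$ gives $(1-P)\mu(P\otimes P)=0$. So the image of
$P$ is a subalgebra whose multiplication is a multiple of a
coisometry. Such an algebra is a Q-system \cite{LR}, hence separable.
By minimality, $w_J$ is $1$ or $n$, which proves the claim.

Next we prove the triangle inequality
\begin{equation}\label{triangle}
\delta_l\le\delta_i+\delta_j\quad\text{if }N_{ij}^l>0.
\end{equation}
The projections $e_a^{14}$, $e_b^{24}$, $e_c^{34}$ in $R_4$ all
commute. Hence the projections $h_{uv}=1-\sum_ae_a^{u4}e_a^{v4}$, for
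$1\le u<v\le3$, satisfy $h_{13}\le h_{12}+h_{23}$. By (\ref{triple}),
$nE(h_{uv})=\sum_a\delta_ae_a^{uv}$. Apply $E$ to the inequality and
multiply by the projection $e_i^{12}e_j^{23}e_l^{13}$, which commutes
with all the terms. This projection is nonzero by (\ref{triple}) and
(\ref{table}), and (\ref{triangle}) follows.

Fix $i\ne0$. Form a graph on $I$ by joining distinct colors $a$ and
$b$ when $N_{ib}^a>0$ or $N_{ia}^b>0$. By (\ref{table}), the component
of $0$ consists of the colors occurring in products of $T_i$ and
$T_i^*$. This set is closed, so the graph is connected. By
(\ref{one}) and (\ref{table}), each edge $\{a,b\}$ contributes at
least $\max(w_a,w_b)$ to $w_i\delta_i=\sum_{a\ne b}w_iN_{ab^*}^i$.
Summing over a spanning tree rooted at $0$, we obtain
\begin{equation}\label{tree}
w_i\delta_i\ge n-1.
\end{equation}

Suppose that some color $j$ has distance $3$ from $0$. Then $n\ge4$
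and $N_{ii^*}^j=0$, so
\[
3\delta_i\ge\delta_j\ge\sum_{b\ne i}N_{ib^*}^j=w_i.
\]
Together with (\ref{tree}), this gives $\delta_i^2\ge(n-1)/3\ge n/4$.

Otherwise every color has distance at most $2$ from $0$, and
$2\delta_i\ge\max_j\delta_j$. Choose $m\ne0$ with $w_m$ maximal, and
put $\rho=n-w_m$. Since
\[
\sum_jw_j\delta_j=\sum_{a\ne b}w_aw_b\ge n\rho,
\]
we have $\max_j\delta_j\ge\rho$. It remains to show that $n\le\rho^2$.
If $m^*\ne m$, then $w_m\le\rho-1$ and $n\le2\rho-1\le\rho^2$. If
$m^*=m$, then $I\setminus\{m\}$ is stable under $*$ and is not closed.
Thus $N_{ab}^m\ge1$ for some $a,b\notin\{0,m\}$. It follows that
$w_m\le w_aw_b\le(\rho-1)^2$, and again $n\le\rho^2$. \epfv

\begin{thm}\label{minimal}
Let $V_e$ be a minimal extension of $V$ of index $n$. Then either
$V_e$ is alternating, or
\[
\log D\le160\sqrt n\,\log^2n.
\]
\end{thm}
\pf Suppose first that there are at least three colors. For
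$\alpha\in I^k$, put
\[
q_\alpha=e_{\alpha_1}^{1,k+1}\cdots e_{\alpha_k}^{k,k+1},\qquad
f_\alpha=L(q_\alpha)(1\otimes\iota).
\]
The $q_\alpha$ are mutually orthogonal projections with sum $1$. Hence
$f_\alpha^*f_{\alpha'}=\delta_{\alpha\alpha'}L(Eq_\alpha)$ and
$\sum f_\alpha^*f_\alpha=1$. We have
\[
\sum_a\hat e_a^{\,*}\hat e_a=\hat g,\qquad
\text{where }g=\sum_j(1-\delta_j/n)e_j.
\]
By (\ref{star}) and (\ref{schur}),
\begin{align*}
n^{1-k}\Tr H^2&=n\sum_\alpha\tau\bigl((Eq_\alpha)^\sharp Eq_\alpha\bigr)
=n\,\iota^*\mu_k\,\hat g^{\otimes k}\mu_k^*\iota\\
&=n\,\tau(g^k)=\sum_jw_j(1-\delta_j/n)^k.
\end{align*}
By Lemma \ref{distinguish}, this is at most $1+ne^{-\epsilon k}$ with
$\epsilon=1/(2\sqrt n)$. Proposition \ref{mixing} gives
$\log D\le110\sqrt n\log^2n$.

If there are two colors, then $\dim\End(A)=2$, so $A=\one\oplus W$
with $W$ simple. If $A$ is not classical, the bound follows from
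Theorem \ref{twoterm}, since $220\le160\sqrt2$. If $A$ is classical,
we use the fact that a primitive group of degree $n$ not containing
the alternating group has order less than $50n^{\sqrt n}$
\cite[Corollary 1.1]{Ma}. \epfv

To treat arbitrary extensions we need a substitute for the embedding
of an imprimitive group in a wreath product.

\begin{prop}\label{tower}
Let $B\subset A$ be a minimal $\C$-algebra, and let $\Y$ be the fusion
subcategory of $\C_B^0$ generated by $A$. Put $m=d(B)$ if $B$ is
classical, and $m=1$ otherwise. Then
\[
D(A)\le D(B)(\dim\Y)^m.
\]
\end{prop}
\pf Suppose that $B$ is not classical, and put $\K=\gen B'$. The
largest subobject of $B$ in $\K$ is a $\C$-algebra different from $B$,
so it is $\one$. For $X,X'\in\K$ we therefore have
\[
\Hom_B(X\otimes B,X'\otimes B)\cong\Hom(X'^*\otimes X,B)\cong\Hom(X,X').
\]
Thus $X\mapsto X\otimes B$ identifies $\K$ with a fusion subcategory
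of $\C_B^0$. The monodromy of $X\otimes B$ with $A$ in $\C_B^0$ is the
monodromy of $X$ with $A$ in $\C$. So the centralizer of $A$ in $\C$,
which lies in $\K$, is identified with $\K\cap\Y'$. Here and in the
rest of this paragraph, primes denote centralizers in $\C_B^0$. The
category $(\K\cap\Y')'$ is generated by $\K'$ and $\Y$. By
(\ref{squares}) and the commutativity of the fusion ring, its
dimension is at most $\dim\K'\dim\Y$. Applying (\ref{muger}) in
$\C_B^0$ gives $\dim(\K\cap\Y')\ge\dim\K/\dim\Y$. Applying it in $\C$
gives $D(A)\le D(B)\dim\Y$.

Now let $B$ be classical, with group $G$, and let $U$ be the regular
algebra of $G$. The category $\C_U$ is a braided $G$-crossed category
(\cite{K}, \cite{M2}). In particular, for each simple object $Y$ there
is $g\in G$ such that
\begin{equation}\label{crossed}
Y'\otimes Y\cong Y\otimes g(Y')\quad\text{for all }Y'.
\end{equation}
There are $m$ algebra embeddings $x\colon B\to U$, and $G$ permutes
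them. Extension of scalars along $x$ is a tensor functor
$\Phi_x\colon\C_B\to\C_U$. Let $\Y_x$ be the fusion subcategory
generated by $\Phi_x(\Y)$. Then $\dim\Y_x\le\dim\Y$, and $G$ permutes
the $\Y_x$. Since $B\otimes U=\bigoplus_xU$, we have
$A\otimes U=\bigoplus_x\Phi_x(A)$. This object generates the category
of $U$-modules in $\gen A$, whose dimension is $D(A)/|G|$.

We bound this dimension by the sorting argument used in Dietzmann's
lemma for groups. Order the $m$ embeddings. A simple object $Z$ of the
category occurs in some product $Y_1\otimes\cdots\otimes Y_l$ of simple
objects $Y_s\in\Y_{x_s}$. Choose $l$ minimal, and then
$(x_1,\dots,x_l)$ lexicographically minimal. If $x_{s+1}=x_s$, the
product can be shortened. If $x_{s+1}<x_s$, then (\ref{crossed}) gives
a smaller sequence. So $x_1<\cdots<x_l$. Inserting unit objects, we
see that $Z$ occurs in an ordered product with one simple factor from
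each $\Y_x$. By (\ref{squares}),
\[
D(A)/|G|\le\prod_x\dim\Y_x\le(\dim\Y)^m.
\]
As $|G|=D(B)$, this proves the proposition. \epfv

Every extension can be refined to a chain
\begin{equation}\label{chain}
V=V^0\subset V^1\subset\cdots\subset V^r=V_e
\end{equation}
in which each step is minimal. Let $n_j$ and $D_j$ be the index and
the closure degree of $V^j$ over $V^{j-1}$, so that
$n=n_1\cdots n_r$. Combining Theorem \ref{minimal} with Proposition
\ref{tower}, we obtain our last result.

\begin{thm}\label{general}
Let $V_e$ be an extension of $V$ of index $n$, and fix a chain
(\ref{chain}). There are absolute constants $c$ and $n_0$ such that
the following hold.
\begin{enumerate}
\item If no step is classical, then $\log D\le160\sqrt n\log^2n$.
\item If $b\ge c$ and no step is alternating of index greater than
$b$, then $D\le b^{\,n-1}$.
\item If $n\ge n_0$, then $D\le\Gamma(n+1)$. Equality holds if and
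only if $V_e$ is classical and its group is the full symmetric group
of degree $n$.
\end{enumerate}
\end{thm}
\pf Put $m_j=n_j$ if the $j$-th step is classical, and $m_j=1$
otherwise. By Proposition \ref{tower} and induction on $r$,
\begin{equation}\label{sum}
\log D\le\sum_jm_1\cdots m_{j-1}\log D_j.
\end{equation}
The first assertion follows from Theorem \ref{minimal}, since
$\sum_j\sqrt{n_j}\log^2n_j\le\sqrt n\log^2n$.

We have $\sum_jn_1\cdots n_{j-1}(n_j-1)=n-1$. Thus (\ref{sum}) gives
\begin{equation}\label{max}
\frac{\log D}{n-1}\le\max_j\frac{\log D_j}{n_j-1}.
\end{equation}
For $x\ge2$ we have $\log^2x\le16e^{-2}\sqrt x$, and hence
$160\sqrt x\log^2x\le700(x-1)$. So a step that is not alternating
contributes at most $700$ to the maximum. An alternating step
contributes at most $\gamma(n_j)$, where
$\gamma(x)=\log\Gamma(x+1)/(x-1)$. For an integer $x\ge2$ we have
$\gamma(x)\le\log x$. This proves the second assertion with
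$c=e^{700}$.

The function $\log\Gamma(x+1)$ is strictly convex and vanishes at
$x=1$. So $\gamma$ is strictly increasing, and it tends to infinity.
Choose $n_0$ with $\gamma(n_0)>700$, and let $n\ge n_0$. The right
side of (\ref{max}) is strictly less than $\gamma(n)$ unless $r=1$ and
$V_e$ is alternating. In that case $D$ is $n!/2$ or $n!$. This proves
the third assertion. \epfv

\begin{rema}
{\rm Permutation groups show that these orders of growth are
essentially optimal. The symmetric group of degree $b\ge5$ acts
primitively on the $n=b(b-1)/2$ unordered pairs, and its order has
logarithm asymptotic to $\sqrt{n/2}\,\log n$. So Theorem \ref{minimal}
is sharp up to one factor $\log n$. A Sylow $2$-subgroup of the
symmetric group of degree $n=2^r$ has order $2^{n-1}$, so the bound in
Theorem \ref{general}(2) must be exponential. These examples occur for
vertex operator algebras: let the group permute the factors of a
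tensor power of the $E_8$ lattice algebra, and use the strong
rationality of finite orbifolds \cite{R}. We have not tried to
optimize the constants.}
\end{rema}

\begin{rema}
{\rm Suppose that $\C$ has no nontrivial proper fusion subcategory.
Then a minimal extension generates $\C$ and is not classical. Every
proper extension contains a minimal one, so its index $n$ satisfies
$160\sqrt n\log^2n\ge\log\dim\C$.}
\end{rema}

\begin{rema}
{\rm The classification of the finite simple groups enters only
through the bound of \cite{Ma}, which we apply only to doubly
transitive groups. Two questions are left open. We do not know whether
$\log D=O(\log^2n)$ holds for every minimal extension that is not
classical; by Theorem \ref{twoterm}, it would suffice to bound
$\lambda$ away from $1$. We also have no proof for module categories
that are not unitary, since positivity is used in (\ref{one}) and in
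Proposition \ref{mixing}.}
\end{rema}

\section*{Appendix}

We state here the conditions on $V$ and the results that translate
extensions into algebras. The conditions are the following.

\begin{enumerate}
\item $V$ is strongly rational: it is simple, self-contragredient,
rational, $C_2$-cofinite and of CFT type.
\item Every irreducible $V$-module other than $V$ has positive
weights.
\item The category $\C$ of $V$-modules, which is a modular tensor
category by \cite{H}, is unitary.
\end{enumerate}

An {\em extension} of $V$ means a simple vertex operator algebra of
CFT type that contains $V$ and has the same conformal element. The
first assertion below is \cite[Theorem 3.2 and Remark 3.7]{HKL}. The
second is \cite[Theorem 3.4]{HKL}, with the compatibility of the
tensor structures proved in \cite{CKM}.

\medskip
\noindent{\bf Theorem A.1} {\it Let $V$ satisfy Conditions 1--3. The
extensions $V_e$ of $V$ correspond to the $\C$-algebras $A$ in the
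sense of Section 2. The category of $V_e$-modules is equivalent to
$\C_A^0$ as a braided tensor category.}
\medskip

The conditions hold for every simple unitary rational vertex operator
algebra. Conditions 1 and 2 are proved in \cite{DRXZ}. Condition 3
follows from \cite{OA}, which shows that the modules of a unitary
strongly rational vertex operator algebra are unitary and that their
fusion forms are positive. Our proofs use these two preprints only to
verify the conditions.

\end{document}
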